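\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex\vrule height .12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp boundary in Gauss-Green formulas]{The sharp boundary in Gauss-Green formulas\\ for measure fields with divergence measure}
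\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss-Green formulas of Comi, De Cicco and Scilla have a boundary term on a closed set $\partial^-E$, which may fill almost all of the complement of $E$. This set is replaced here by the set $\partial^\omega E$ of points where neither $E$ nor its complement has density $o(\omega(r))$, and the admissible gauges $\omega$ are determined exactly. For $L^p$ fields in $\R^N$, $N\ge2$, the replacement is possible if and only if
$\int_0^1\big(r\,\omega(r)^{-1/p'}\big)^{(N-1)/N}\,dr/r=+\infty$.
A version of the result holds for every measure field. The measure theoretic boundary suffices for $BV$ fields, but not for divergence-free $C^{0,\alpha}$ fields, for which the optimal power is $\omega(r)=r^{1-\alpha}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Anzellotti \cite{Anz}, pairings between divergence-measure fields and gradients have been used to give a meaning to the boundary term of the Gauss-Green formula. Comi, De Cicco and Scilla \cite{CDS} extended this approach to measure valued fields, to functions outside $BV$ and to sets of infinite perimeter. In that generality it is no longer clear on which boundary the boundary term lives. The purpose of this paper is to answer this question in terms of densities.

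\medskip\noindent
\emph{Earlier work on the boundary term.}
If the field is bounded and $E$ has finite perimeter, the normal trace is concentrated on the measure theoretic boundary $\partial^*E$ \cite{CT,Silh,CP}. This remains true for integrable fields under a summability condition on that boundary \cite[Proposition 6.5]{Schu}. For rougher sets or fields, the trace is a distribution supported in the topological boundary \cite{Silh09,CCT,CIT}. Irving \cite{Ir} identified the space of these distributions, and Irving and Sharif \cite{IS} compared criteria for the trace to be a measure.

The main result of \cite{CDS}, Theorem 1.1 there, assumes only that the trace is a measure, and integrates it over
\[
\partial^-E:=\{x:\ 0<\Leb N(E\cap B_r(x))<\Leb N(B_r(x))\text{ for all }r>0\}.
\]
The authors raise the question of the boundary on which this measure is concentrated, and note that $\partial^-E$ is in general too large \cite[Remark 7.3]{CDS}.

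The obstruction to using $\partial^*E$ is known: the divergence of a rough field can charge the set where the field vanishes. This occurs in the example of Alberti, Bianchini and Crippa on the weak Sard property \cite{ABC}; see also \cite{DG}. There are positive results for $BV$ fields \cite{ADM,BBG}. Delladio \cite{Del} obtained locality statements for continuous differential forms at points where the exceptional set has measure $o(r^{N+1})$. In connection with Frobenius' theorem, Alberti, Massaccesi and Merlo \cite{AMM} found a balance between the fractional regularity of a field and that of a set. To our knowledge, no necessary and sufficient density condition for $\DM^p$ fields was available.

\medskip\noindent
\emph{The results of this paper.}
A \emph{gauge} is any nondecreasing function $\omega:(0,+\infty)\to(0,1]$; only its values near $0$ matter. We set
\begin{equation}\label{eq:bdry}
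\partial^\omega E:=\Big\{x:\ \limsup_{r\to0}\frac{\min\{\Leb N(B_r(x)\cap E),\,\Leb N(B_r(x)\setminus E)\}}{r^N\omega(r)}>0\Big\}.
\end{equation}
Then $\partial^*E\subseteq\partial^\omega E\subseteq\partial^-E$, and $\omega\equiv1$ gives $\partial^*E$. Measuring the two sides of $E$ with a Radon measure $\sigma$ in place of $\Leb N$, we get a set $\partial^\omega_\sigma E\subseteq\partial^-E$ (Definition \ref{d:bdry}). Throughout, $q$ is the conjugate exponent of $p$, and
\begin{equation}\label{eq:I}
I_q(\omega):=\int_0^1\Big(\frac{r}{\omega(r)^{1/q}}\Big)^{\frac{N-1}{N}}\,\frac{dr}{r}.
\end{equation}
The remaining notation is that of \cite{CDS}, recalled in Section \ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $N\ge2$, $\A\in\DM_\loc(\Omega)$, let $\lambda:\Omega\to[0,1]$ and $E\subset\Omega$ be Borel, and let $u\in BV^{\A,\lambda}(\Omega)$. Write $u^\lambda\A=f\sigma$, where $\sigma\ge0$ is a Radon measure and $f\in L^p_\loc(\Omega,\sigma;\R^N)$, $1<p\le\infty$. Let $I_q(\omega)=+\infty$ and $\Sigma:=\partial^\omega_\sigma E$. If $\chi_E\in BV^{u^\lambda\A,0}(\Omega)$ and $\supp(\chi_E^-u^\lambda|\A|)\Subset\Omega$, then
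\begin{equation}\label{eq:GGi}
\int_{E^1}u^\lambda\,d\Div\A+\int_{E^1}d(\A,Du)_\lambda=-\int_\Sigma d(u^\lambda\A,D\chi_E)_0 .
\end{equation}
If $\chi_E\in BV^{u^\lambda\A,1}(\Omega)$ and $\supp(\chi_E^+u^\lambda|\A|)\Subset\Omega$, then
\begin{equation}\label{eq:GGe}
\int_{E^1\cup\partial^*E}u^\lambda\,d\Div\A+\int_{E^1\cup\partial^*E}d(\A,Du)_\lambda=-\int_\Sigma d(u^\lambda\A,D\chi_E)_1 .
\end{equation}
In each case the pairing on the right is concentrated on $\Sigma$.
\end{theorem}

One can always take $\sigma=|u^\lambda\A|$ and $p=\infty$. Thus Theorem \ref{t:main} refines \cite[Theorem 1.1]{CDS} with no additional hypothesis. The support condition can also be weakened, and is not needed if $\Omega=\R^N$ (Theorem \ref{t:IBP}). The choice $\sigma=\Leb N$ gives a boundary that does not depend on the field, and the condition on $\omega$ is then exact.

\begin{theorem}\label{t:iff}
Let $N\ge2$, $1\le p\le\infty$, and let $\omega$ be a gauge. The following are equivalent:
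\begin{enumerate}[(a)]
\item $I_q(\omega)=+\infty$;
\item \eqref{eq:GGi} and \eqref{eq:GGe} hold with $\Sigma=\partial^\omega E$ for all $\Omega$, all $\A\in\DM^p_\loc(\Omega)$, and all bounded $u$ and sets $E$ as in Theorem \ref{t:main};
\item the same is true when $\Div\A=0$, $u\in C_c^\infty(\Omega)$ and $E$ is open.
\end{enumerate}
\end{theorem}

For $p>1$, the power $r^\gamma$ is therefore admissible exactly when $\gamma\ge q$, and $r^q\log^\beta(1/r)$ exactly when $\beta\le qN/(N-1)$. For $p=1$ no gauge is admissible. Regularity of the field gives smaller boundaries.

\begin{theorem}\label{t:reg}
Let $N\ge2$, and let $\A,u,E$ be as in Theorem \ref{t:main}, with $u$ bounded.
\begin{enumerate}[(i)]
\item If $\A\in BV_\loc(\Omega;\R^N)$, then \eqref{eq:GGi} and \eqref{eq:GGe} hold with $\Sigma=\partial^*E$.
\item If $\A\in C^{0,\alpha}_\loc(\Omega;\R^N)$, $0<\alpha<1$, and $u\ge0$, they hold with $\Sigma=\partial^\omega E$, $\omega(r)=r^{1-\alpha}$.
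\item In (ii), the exponent $1-\alpha$ cannot be replaced by any $\gamma\in[0,1-\alpha)$, even if $\Div\A=0$. In particular, $\partial^*E$ is not enough.
\end{enumerate}
\end{theorem}

Statement (i) is in substance a consequence of the chain rule of Ambrosio, De Lellis and Mal\'y \cite{ADM}; we include a short direct proof. For H\"older fields we determine only the optimal power, not the exact class of gauges, and we do not know whether the condition $u\ge0$ can be removed.

The proof of Theorem \ref{t:main} uses Smirnov's decomposition, as does \cite{Ir}. We show that the curves ending at the points where $\sigma$ is thin form an exceptional family in the sense of Fuglede \cite{Fug}. Such a curve either stays close to these points, which is expensive, or runs along holes of the set that they form. We record the holes with a Marcinkiewicz-type integral, an idea from the work of Jones and Makarov \cite{JM} and of Smith and Stegenga \cite{SS} on H\"older domains. Balancing the two alternatives produces the exponent $(N-1)/N$.

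\medskip\noindent
\emph{Plan of the paper.}
Section \ref{s:prelim} contains the notation. Section \ref{s:loc} proves a locality theorem for the divergence, and Section \ref{s:reg} its analogues for $BV$ and H\"older fields. The Gauss-Green formulas are derived in Section \ref{s:GG}, and their optimality in Section \ref{s:opt}. Section \ref{s:1d} treats $N=1$.

\section{Notation and preliminary results}\label{s:prelim}

Throughout, $\Omega\subset\R^N$ is open and $B_r(x)$ is an open ball. The letters $c,C$ denote positive constants that may change from line to line. For a kernel $\rho$ we write $\rho_r(x)=r^{-N}\rho(x/r)$. A measure \emph{vanishes on} a Borel set if its total variation does.

\subsection{Densities and boundaries}
For a Borel set $E\subset\Omega$, let $E^1$ and $E^0$ be the sets of points of $\Omega$ where $E$ has density $1$ and $0$, and let $\partial^*E=\Omega\setminus(E^0\cup E^1)$. All boundaries are understood as subsets of $\Omega$.

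\begin{definition}\label{d:bdry}
Given a gauge $\omega$ and a Radon measure $\sigma\ge0$ on $\Omega$, we set
\[
\partial^\omega_\sigma E:=\partial^*E\cup\bigcup_{j=0,1}\Big\{x\in E^j:\ \limsup_{r\to0}\frac{\sigma(B_r(x)\setminus E^j)}{r^N\omega(r)}>0\Big\}.
\]
\end{definition}

This is a Borel set, because $x\mapsto\sigma(B_r(x)\setminus E^j)$ is lower semicontinuous. A point outside $\partial^-E$ is the centre of a ball contained in $E^0$ or in $E^1$, so $\partial^\omega_\sigma E\subseteq\partial^-E$. For $\sigma=\Leb N$ we recover \eqref{eq:bdry}.

\subsection{Divergence-measure fields and pairings}
We write $\A\in\DM(\Omega)$ if $\A$ and $\Div\A$ are finite Radon measures, and $\A\in\DM^p(\Omega)$ if $\A\in L^p(\Omega;\R^N)$ and $\Div\A$ is a finite Radon measure. Given a Borel function $u$ with approximate lower and upper limits $u^-,u^+$, and a Borel $\lambda:\Omega\to[0,1]$, let $u^\lambda=(1-\lambda)u^-+\lambda u^+$, with the conventions of \cite[Section 2.2]{CDS} for infinite values. This is a Borel function equal to $u$ at $\Leb N$-a.e.\ point, and
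\begin{equation}\label{eq:chi}
\chi_E^\lambda=\chi_{E^1}+\lambda\chi_{\partial^*E}.
\end{equation}
By \cite[Section 3]{CDS}, $u\in BV^{\A,\lambda}(\Omega)$ means that $u^\lambda\in L^1(\Omega,|\A|+|\Div\A|)$ and that
\begin{equation}\label{eq:pair}
(\A,Du)_\lambda:=\Div(u^\lambda\A)-u^\lambda\Div\A
\end{equation}
is a finite Radon measure. In that case $u^\lambda\A\in\DM(\Omega)$. The local classes are defined in the usual way.

\subsection{Decomposition into curves}
For a Lipschitz curve $\gamma:[0,1]\to\R^N$, let $\int_\gamma g=\int_0^1g(\gamma)|\gamma'|\,dt$. We use the following part of Smirnov's theorem \cite[Theorem C]{Sm}; see also \cite{PS}.

\begin{theorem}\label{t:smirnov}
For every $G\in\DM(\R^N)$ there is a finite Borel measure $\pi\ge0$ on the space of nonconstant Lipschitz curves such that, for every Borel $g:\R^N\to[0,+\infty]$,
\[
\int\Big(\int_\gamma g\Big)d\pi(\gamma)\le\int g\,d|G|,\qquad\text{and}\qquad
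|\Div G|=\int(\delta_{\gamma(0)}+\delta_{\gamma(1)})\,d\pi(\gamma).
\]
\end{theorem}

\section{Locality of the divergence}\label{s:loc}

In this section $N\ge2$. The following result is the core of the paper.

\begin{theorem}\label{t:loc}
Let $G=f\sigma\in\DM_\loc(\Omega)$, where $\sigma\ge0$ is a Radon measure and $f\in L^p_\loc(\Omega,\sigma;\R^N)$, $1<p\le\infty$. If $I_q(\omega)=+\infty$, then $\Div G$ vanishes on
\[
\Big\{x\in\Omega:\ \limsup_{r\to0}\frac{\sigma(B_r(x))}{r^N\omega(r)}<+\infty\Big\}.
\]
\end{theorem}

It rests on a lemma that does not involve the field.

\begin{lemma}\label{l:weight}
Let $1\le q<\infty$ and $I_q(\omega)=+\infty$. Let $K\subset\R^N$ be compact and nonempty, and let $\sigma\ge0$ be a finite measure with
\begin{equation}\label{eq:thin}
\sigma(B_r(x))\le r^N\omega(r)\quad\text{for all }x\in K,\ r>0.
\end{equation}
Then there is a Borel function $g:\R^N\to[0,+\infty]$ in $L^q(\R^N,\sigma)$ such that $\int_\gamma g=+\infty$ for every nonconstant Lipschitz curve $\gamma$ with an endpoint in $K$.
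\end{lemma}

\begin{proof}
Since $I_q(\omega)=+\infty$, we have $\omega(0^+)=0$. Covering $K$ by $Cr^{-N}$ balls of radius $r$ centred in $K$, we get $\sigma(K)=0$. Set $\kappa=(N-1)/N$ and $d=\dist(\cdot,K)$.

\emph{Step 1: choice of the scales.}
Let $\tau(r)=\max\{r,\omega(3r)^{1/q}\}$. By the monotonicity of $\omega$,
\[
\sum_{k\ge0}\big(2^{-k}/\tau(2^{-k})\big)^\kappa=+\infty .
\]
Group the indices $k$ according to the integer $n\ge0$ such that $2^{-n-1}<\tau(2^{-k})\le2^{-n}$. Each group is a finite interval of integers. For the $j$-th nonempty group, let $r_j$ be the largest of the numbers $2^{-k}$, and let $\tau_j$ be the corresponding $2^{-n}$. The sum over this group is at most $Ca_j$, where $a_j:=(r_j/\tau_j)^\kappa$. Hence
\begin{equation}\label{eq:scales}
r_{j+1}\le\frac{r_j}2,\quad\tau_{j+1}\le\frac{\tau_j}2,\quad r_j\le\tau_j\le1,\quad\omega(3r_j)\le\tau_j^q,\quad\sum_ja_j=+\infty .
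\end{equation}
Set $L_j:=r_j^\kappa\tau_j^{1/N}$. Then $r_j\le L_j\le1$, $L_{j+1}\le L_j/2$, and
\begin{equation}\label{eq:L}
a_j=L_j/\tau_j=(r_j/L_j)^{N-1}.
\end{equation}

\emph{Step 2: the weight.}
Define
\[
f_j=\Big(\frac{r_j}{d}\Big)^{N-1}\chi_{\{r_j/2<d<2\}},\qquad
k_j(z)=L_j^{-1/2}|z|^{\frac12-N}\chi_{\{|z|<4L_j\}},\qquad h=\sum_jk_j*f_j .
\]
Since $N\ge2$, we have $\sum_jf_j\le C\chi_{\{d<2\}}$. The kernels $k_j$ are radially nonincreasing and all have the same integral. Thus $k_j*\varphi\le CM\varphi$ for $\varphi\ge0$, where $M$ is the Hardy--Littlewood maximal operator, and
\[
\int h\varphi\,dx=\sum_j\int f_j\,(k_j*\varphi)\,dx\le C\int_{\{d<2\}}M\varphi\,dx .
\]
By the maximal theorem and duality, $h\in L^m(\R^N)$ for every $1<m<\infty$. Let
\[
W(y)=\fint_{B_{d(y)/2}(y)}(1+h)^4\,dz\quad\text{for }y\notin K,\qquad W=+\infty\ \text{ on }K,
\]
and set
\[
g=W\sum_j\tau_j^{-1}\chi_{\{d\le r_j\}}.
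\]
Then $g=0$ where $d>r_1$. If $r_{j+1}<d(y)\le r_j$, the last sum is at most $2/\tau_j\le2\,\omega(3d(y))^{-1/q}$. By Jensen's inequality,
\[
g(y)^q\le\frac{C}{d(y)^N\omega(3d(y))}\int_{B_{d(y)/2}(y)}(1+h)^{4q}\,dz .
\]
Fix $z$, and let $x_z\in K$ be a nearest point to it. If $|y-z|<d(y)/2$, then $3d(y)>2d(z)$ and $y\in B_{2d(z)}(x_z)$. Fubini's theorem and \eqref{eq:thin} give
\[
\int g^q\,d\sigma\le C\int_{\{0<d<2\}}(1+h(z))^{4q}\,\frac{\sigma(B_{2d(z)}(x_z))}{d(z)^N\omega(2d(z))}\,dz\le C\int_{\{d<2\}}(1+h)^{4q}\,dz<+\infty .
\]

\emph{Step 3: holes along a curve.}
Let $\gamma$ be nonconstant with $\gamma(0)=x\in K$, and let $R=\max|\gamma-x|$. For $0<s<R$, let $y(s)$ be the first point of $\gamma$ with $|y(s)-x|=s$. This is a Borel function of $s$, and $d(y(s))\le s$. The area formula applied to $t\mapsto|\gamma(t)-x|$ gives
\begin{equation}\label{eq:radial}
\int_\gamma g\ge\int_0^Rg(y(s))\,ds .
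\end{equation}
Fix $j_0$ with $L_{j_0}<R$. For $j\ge j_0$ set $S_j=\{s\in(0,R):d(y(s))\le r_j\}$ and
\[
T_j=\max\{T\in[r_j,L_j]:\ \Leb1(S_j\cap(0,T))\ge T/2\},\qquad Z_j=L_j/T_j\ge1 .
\]
The maximum exists because $(0,r_j]\subset S_j$. Moreover $T_{j+1}\le T_j$: either $T_{j+1}<r_j$, or $T_{j+1}$ competes in the definition of $T_j$. We claim that
\begin{equation}\label{eq:claim}
Z_j>1\quad\Longrightarrow\quad k_j*f_j\ge c\,a_jZ_j^{1/2}\ \text{ on }B_{2T_j}(x),
\end{equation}
with $c$ depending only on $N$.

Indeed, if $T_j<L_j$, maximality gives $\Leb1((0,T_j)\setminus S_j)=T_j/2$. For $s\in(0,T_j)\setminus S_j$, put $\varrho_s=d(y(s))/2$ and $D_s=B_{\varrho_s}(y(s))\subset B_{2T_j}(x)$. On $D_s$ we have $r_j/2<d<3\varrho_s<2$, so
\[
\int_{D_s}f_j\,dz\ge c\,r_j^{N-1}\varrho_s .
\]
By Vitali's covering lemma there are disjoint intervals $(s_i-\varrho_{s_i},s_i+\varrho_{s_i})$ with $\sum_i10\varrho_{s_i}\ge T_j/2$. The map $z\mapsto|z-x|$ sends $D_{s_i}$ into the $i$-th interval, so these balls are disjoint. Therefore $\int_{B_{2T_j}(x)}f_j\,dz\ge c\,r_j^{N-1}T_j$. By \eqref{eq:L}, on $B_{2T_j}(x)$ we obtain
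\[
k_j*f_j\ge c\,L_j^{-1/2}T_j^{\frac32-N}r_j^{N-1}=c\,a_jZ_j^{N-\frac32}\ge c\,a_jZ_j^{1/2},
\]
which is \eqref{eq:claim}.

\emph{Step 4: conclusion.}
Set $\eta_j=a_jZ_j^{1/2}$ if $Z_j>1$, and $\eta_j=0$ otherwise. Let $H_j=1+\sum_{i=j_0}^j\eta_i$, with $H_{j_0-1}=1$. The balls $B_{2T_j}(x)$ decrease, so \eqref{eq:claim} gives $1+h\ge cH_j$ on $B_{2T_j}(x)$. Hence $W(y(s))\ge cH_j^4$ for $s<T_j$. By \eqref{eq:radial} and \eqref{eq:L},
\[
\int_\gamma g\ge\sum_{j\ge j_0}\frac1{\tau_j}\int_{S_j\cap(0,T_j)}W(y(s))\,ds\ge c\sum_{j\ge j_0}\frac{T_jH_j^4}{\tau_j}=c\sum_{j\ge j_0}a_j\frac{H_j^4}{Z_j}.
\]
Let $J=\{j\ge j_0:Z_j>H_j^4\}$. For $j\in J$ we have
\[
a_j=\eta_jZ_j^{-1/2}\le\frac{\eta_j}{H_j^2}\le\frac1{H_{j-1}}-\frac1{H_j},
\]
so $\sum_{j\in J}a_j\le1$. By \eqref{eq:scales}, it follows that $\int_\gamma g\ge c\sum_{j\ge j_0,\,j\notin J}a_j=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
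By the lower semicontinuity of $x\mapsto\sigma(B_r(x))$, the set in the statement is a countable union of compact sets $K$ such that, for some $k$,
\[
\sigma(B_r(x))\le k\,r^N\omega(r)\quad\text{for all }x\in K,\ r\le1/k .
\]
Fix such a $K$, and take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Replace $G$ by $\zeta G$, and $\sigma$ by a small multiple of $\sigma\res\supp\zeta$. We may then assume that $G\in\DM(\R^N)$, $f\in L^p(\R^N,\sigma;\R^N)$, and \eqref{eq:thin} holds.

Let $g$ be given by Lemma \ref{l:weight}, and $\pi$ by Theorem \ref{t:smirnov}. By H\"older's inequality $\int g\,d|G|<+\infty$, so $\int_\gamma g<+\infty$ for $\pi$-a.e.\ $\gamma$. Such curves have no endpoint in $K$. Hence $|\Div G|(K)=0$.
\end{proof}

\section{The case of $BV$ and H\"older fields}\label{s:reg}

Here we use a commutator argument in the manner of DiPerna and Lions \cite{DL}, combined with a truncation at a low level.

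\begin{proposition}\label{p:reg}
Let $N\ge1$, $\A\in\DM^1_\loc(\Omega)$ and $v\in L^\infty_\loc(\Omega)$, with $v\A\in\DM^1_\loc(\Omega)$.
\begin{enumerate}[(i)]
\item If $\A\in BV_\loc(\Omega;\R^N)$, then $\Div(v\A)$ vanishes on $\{x:\fint_{B_r(x)}|v|=o(1)\text{ as }r\to0\}$.
\item If $\A\in C^{0,\alpha}_\loc(\Omega;\R^N)$, $0<\alpha<1$, and $v\ge0$, then $\Div(v\A)$ vanishes on $\{x:\fint_{B_r(x)}v=o(r^{1-\alpha})\text{ as }r\to0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu=\Div(v\A)$. It suffices to show that $\mu(K)=0$ for every compact subset $K$ of the set in question. After a cut-off, we may assume that $\Omega=\R^N$ and that $\A$ and $v$ have compact support. Let $\rho$ be a smooth even probability density, chosen below, and let $v_r=\rho_r*v$. Then
\[
\A\cdot\nabla v_r=\rho_r*\mu+R_r,\qquad R_r(x):=\int v(y)\,(\A(x)-\A(y))\cdot\nabla\rho_r(x-y)\,dy .
\]
Take a bounded open set $U\supset K$, and $\varphi\in C_c^\infty(U;[0,1])$ equal to $1$ on $K$. Take $\psi\in C^1(\R)$ with $\psi(0)=0$ and $\chi_{[-1,1]}\le\psi'\le\chi_{[-2,2]}$. For $\delta>0$,
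\[
\Div\big(\delta\psi(v_r/\delta)\A\big)=\delta\psi(v_r/\delta)\Div\A+\psi'(v_r/\delta)\,(\rho_r*\mu+R_r).
\]
Test this identity with $\varphi$, and put $\Xi_r=\rho_r*(\varphi\,\psi'(v_r/\delta))$. Since $|\psi|\le2$, we get
\begin{equation}\label{eq:comm}
\Big|\int\Xi_r\,d\mu\Big|\le C_\varphi\,\delta+\int\varphi\,\psi'(v_r/\delta)\,|R_r|\,dx .
\end{equation}
Note that $0\le\Xi_r\le\rho_r*\varphi$. So if $\Xi_r\to1$ pointwise on $K$, the lower limit of the left-hand side is at least $|\mu(K)|-|\mu|(U\setminus K)$.

(i) Take $\rho$ supported in $B_1(0)$, and keep $\delta$ fixed. For $x\in K$ we have $\sup_{B_r(x)}|v_r|\to0$, so $\Xi_r(x)\to1$. Let $B=B_{2r}(z)$, and let $\A_B$ be the mean of $\A$ on $B$. The H\"older and Sobolev--Poincar\'e inequalities give
\[
\int_{B_r(z)}|R_r|\le\frac Cr\Big(\fint_B|v|\int_B|\A-\A_B|+\int_B|v|\,|\A-\A_B|\Big)\le C\Big(\fint_B|v|^N\Big)^{1/N}|D\A|(B).
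\]
Integrating in $z$ over the $r$-neighbourhood of $\supp\varphi$, we obtain, for small $r$,
\[
\int\varphi|R_r|\,dx\le C\int_U\Big(\fint_{B_{4r}(y)}|v|^N\Big)^{1/N}d|D\A|(y).
\]
The integrand is bounded and tends to $0$ on $K$. Letting $r\to0$ and then $\delta\to0$ in \eqref{eq:comm}, we find
\[
|\mu(K)|\le|\mu|(U\setminus K)+C\|v\|_\infty|D\A|(U\setminus K).
\]
Now let $U$ shrink to $K$.

(ii) Take $\rho(z)=c(1+|z|^2)^{-(N+2)/2}$ and $\delta=\eps r^{1-\alpha}$. For $x\in K$, dominated convergence gives
\[
v_r(x)\le C\sum_{k\ge0}4^{-k}\fint_{B_{2^kr}(x)}v=o(r^{1-\alpha}).
\]
Since $v\ge0$, we also have $v_r(x+rz)\le C(1+|z|)^{N+2}v_r(x)$. Hence $\Xi_r(x)\to1$.

Moreover $|z|^\alpha|\nabla\rho(z)|\le C\rho(z)$, so $|R_r|\le Cr^{\alpha-1}v_r$. Where $\psi'(v_r/\delta)\ne0$ we have $v_r\le2\delta$, and thus $|R_r|\le C\eps$. From \eqref{eq:comm} we get
\[
|\mu(K)|\le|\mu|(U\setminus K)+C\eps\Leb N(U).
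\]
Let $\eps\to0$, and then let $U$ shrink to $K$.
\end{proof}

\section{Gauss-Green and integration by parts formulas}\label{s:GG}

We first locate the pairing. In this section $\lambda_1,\lambda_2:\Omega\to[0,1]$ are Borel functions, $E\subset\Omega$ is a Borel set, and $\A\in\DM_\loc(\Omega)$.

\begin{theorem}\label{t:conc}
Let $u\in BV^{\A,\lambda_1}_\loc(\Omega)$, $F=u^{\lambda_1}\A$ and $\chi_E\in BV^{F,\lambda_2}_\loc(\Omega)$. Then $(F,D\chi_E)_{\lambda_2}$ is concentrated on $\Sigma$ in each of the following cases:
\begin{enumerate}[(i)]
\item $N\ge2$, $F=f\sigma$ with $f\in L^p_\loc(\Omega,\sigma;\R^N)$, $1<p\le\infty$, $I_q(\omega)=+\infty$, and $\Sigma=\partial^\omega_\sigma E$;
\item $\A\in BV_\loc$, $u\in L^\infty_\loc$, and $\Sigma=\partial^*E$;
\item $\A\in C^{0,\alpha}_\loc$, $0\le u\in L^\infty_\loc$, and $\Sigma=\partial^\omega E$ with $\omega(r)=r^{1-\alpha}$.
\end{enumerate}
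\end{theorem}

\begin{proof}
For $j=0,1$, the field $G_j=(\chi_E^{\lambda_2}-j)F$ belongs to $\DM_\loc(\Omega)$. By \eqref{eq:pair},
\[
(F,D\chi_E)_{\lambda_2}=\Div G_j-(\chi_E^{\lambda_2}-j)\Div F .
\]
By \eqref{eq:chi}, $\chi_E^{\lambda_2}=j$ at every point of $E^j$. So the pairing coincides with $\Div G_j$ on $E^j$. Since $\partial^*E\subseteq\Sigma$, it remains to show that $\Div G_j$ vanishes on $E^j\setminus\Sigma$.

In case (i), $G_j$ has an $L^p_\loc$ density with respect to $\sigma\res(\Omega\setminus E^j)$, and we apply Theorem \ref{t:loc} with this measure. In the other cases $G_0=u\chi_E\A$ and $G_1=-u\chi_{\Omega\setminus E}\A$. We apply Proposition \ref{p:reg} with $v=u\chi_E$ and $v=u\chi_{\Omega\setminus E}$.
\end{proof}

\begin{theorem}\label{t:IBP}
Let $u\in BV^{\A,\lambda_1}(\Omega)$, $F=u^{\lambda_1}\A$ and $\chi_E\in BV^{F,\lambda_2}(\Omega)$, and let $\Sigma$ be as in any of the cases of Theorem \ref{t:conc}. Assume that
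\begin{equation}\label{eq:flux}
\liminf_{\eps\to0}\frac1\eps\,|\chi_E^{\lambda_2}F|\big(\{x\in\Omega:\dist(x,\R^N\setminus\Omega)<\eps\}\big)=0 .
\end{equation}
Then
\begin{equation}\label{eq:IBP}
\int_\Omega\chi_E^{\lambda_2}u^{\lambda_1}\,d\Div\A+\int_\Omega\chi_E^{\lambda_2}\,d(\A,Du)_{\lambda_1}=-\int_\Sigma d(F,D\chi_E)_{\lambda_2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $G=\chi_E^{\lambda_2}F\in\DM(\Omega)$. Choose $\varphi_\eps\in C_c^\infty(\Omega;[0,1])$ converging pointwise to $1$, with $|\nabla\varphi_\eps|\le C/\eps$ on the set in \eqref{eq:flux} and $|\nabla\varphi_\eps|\le C\eps$ elsewhere. Testing with $\varphi_\eps$, we get $\Div G(\Omega)=0$. As in \cite[Section 8]{CDS}, two applications of \eqref{eq:pair} give
\[
\Div G=\chi_E^{\lambda_2}u^{\lambda_1}\Div\A+\chi_E^{\lambda_2}(\A,Du)_{\lambda_1}+(F,D\chi_E)_{\lambda_2}.
\]
Evaluate this on $\Omega$ and use Theorem \ref{t:conc}.
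\end{proof}

Condition \eqref{eq:flux} holds if $\supp(\chi_E^{\lambda_2}F)\Subset\Omega$, and also if $\Omega=\R^N$. Taking $\lambda_2\equiv0$ and $\lambda_2\equiv1$, we obtain Theorem \ref{t:main}, the implication (a)$\Rightarrow$(b) of Theorem \ref{t:iff}, and parts (i) and (ii) of Theorem \ref{t:reg}.

\begin{remark}
The gain over $\partial^-E$ can be large. Let $(x_i)$ be dense in $\R^N$, $\varrho_i=2^{-i^2}$, and $E=\bigcup_iB_{\varrho_i}(x_i)$. Then $\partial^-E$ contains almost every point of $\R^N\setminus E$.

Now let $\omega(r)=r^q$, and define $R_i\ge\varrho_i$ by $R_i^{N+q}=2^i\varrho_i^N$. Suppose that $x$ lies in none of the closed balls $\overline{B_{\varrho_i}(x_i)}$, and in only finitely many $B_{2R_i}(x_i)$. For small $r$ we then have
\[
\Leb N(E\cap B_r(x))\le Cr^{N+q}\sum_{R_i<r}2^{-i}=o(r^{N+q}).
\]
So $\partial^\omega E$ lies in the union of the spheres $\partial B_{\varrho_i}(x_i)$ and a set of Hausdorff dimension zero.
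\end{remark}

\section{Optimality of the boundaries}\label{s:opt}

\begin{theorem}\label{t:ex}
Let $N\ge2$, and assume one of the following:
\begin{enumerate}[(i)]
\item $1\le p\le\infty$ and $I_q(\omega)<+\infty$;
\item $0<\alpha<1$ and $\omega(r)=r^\gamma$ with $0\le\gamma<1-\alpha$.
\end{enumerate}
Then there are an open box $\Omega$, an open set $E\subset\Omega$, a Borel set $S\subset\Omega$ with $\Leb N(S)>0$, and a divergence-free field $\A$, of class $L^p$ in case (i) and $C^{0,\alpha}$ in case (ii), such that
\[
(\A,D\chi_E)_\lambda=\Leb N\res S\ \text{ for every }\lambda,\qquad\Leb N(S\cap\partial^\omega E)=0 .
\]
\end{theorem}

Take $0\le u\in C_c^\infty(\Omega)$ with $\int_Su\,dx>0$. Then $(u\A,D\chi_E)_\lambda=u\,\Leb N\res S$. The left-hand sides of \eqref{eq:GGi} and \eqref{eq:GGe} equal $-\int_Su\,dx$, while the right-hand sides with $\Sigma=\partial^\omega E$ vanish. This proves the implication (c)$\Rightarrow$(a) of Theorem \ref{t:iff}, and part (iii) of Theorem \ref{t:reg}. The implication (b)$\Rightarrow$(c) is trivial.

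As in \cite{ABC}, the flow will pass through a Cantor set of positive measure. We build it from two trees of tubes, whose widths are adapted to $\omega$.

\subsection{Two disjoint trees}
Let $n_0$ be large. For $n\ge n_0$ set
\[
s_n=2^{-n},\qquad\ell_n=\frac{n}{n-1}s_n,\qquad b_n=\frac{\ell_n}{4n^2},\qquad\text{so that }\ \ell_{n+1}=\frac{\ell_n}2-2b_n .
\]
The family $\mathcal Q_{n_0}$ consists of one closed cube of half-side $\ell_{n_0}$. A cube $Q\in\mathcal Q_n$ with centre $c_Q$ has $2^N$ children, with half-side $\ell_{n+1}$ and centres $c_Q+\frac{\ell_n}2\epsilon$, $\epsilon\in\{\pm1\}^N$. The children of all these cubes form $\mathcal Q_{n+1}$. The compact set $K=\bigcap_n\bigcup_{Q\in\mathcal Q_n}Q$ satisfies
\[
\Leb N(K\cap Q)=m_n:=(2s_n)^N\quad\text{for }Q\in\mathcal Q_n .
\]
We call $P_Q^\pm=c_Q\pm\ell_ne_N$ the poles of $Q$.

Let $Q'$ be the child of $Q$ associated with $\epsilon=(\epsilon',\epsilon_N)$. We join $P^\pm_{Q'}$ to $P^\pm_Q$ by a polygonal path $\gamma^\pm_{Q'}$. Write $(t,y)$ for the point $c_Q+(t\epsilon',y)$, and put $\ell=\ell_n$, $b=b_n$. The vertices are:
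\begin{align*}
\gamma^+_{Q'},\ \epsilon_N=1:&\quad(\tfrac\ell2,\ell-2b),\ (\tfrac\ell2,\ell-b),\ (0,\ell-b),\ (0,\ell);\\
\gamma^+_{Q'},\ \epsilon_N=-1:&\quad(\tfrac\ell2,-2b),\ (\tfrac\ell2,-b),\ (0,-b),\ (0,\ell-b),\ (0,\ell);\\
\gamma^-_{Q'},\ \epsilon_N=-1:&\quad(\tfrac\ell2,2b-\ell),\ (\tfrac\ell2,b-\ell),\ (0,b-\ell),\ (0,-\ell);\\
\gamma^-_{Q'},\ \epsilon_N=1:&\quad(\tfrac\ell2,2b),\ (\tfrac\ell2,b),\ (\ell-b,b),\ (\ell-b,b-\ell),\ (0,b-\ell),\ (0,-\ell).
\end{align*}
Let $\Gamma_Q^\pm$ be the union of the paths $\gamma^\pm_{Q'}$ over the children of $Q$, and let $\Gamma_n^\pm=\bigcup_{Q\in\mathcal Q_n}\Gamma^\pm_Q$. The map $c_Q+(x',x_N)\mapsto(|x'|_\infty,x_N)$ is $1$-Lipschitz and sends each path to the planar path with the listed vertices. From these we read off the following.
\begin{enumerate}
\item[(P)] We have $\dist(\Gamma_Q^+,\Gamma_Q^-)\ge2b_n$. If a point of $\Gamma_Q^\pm$ is at distance less than $b_n$ from a child $Q'$ (respectively, from $\partial Q$), then it lies on the vertical segment issuing from $P^\pm_{Q'}$ (respectively, $P^\pm_Q$), and this pole realizes the distance.
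\end{enumerate}

Let $(w_n)$ be a decreasing sequence with
\begin{equation}\label{eq:w}
0<w_n\le b_{n+1}/100,
\end{equation}
and let $E_n^\pm$ be the open $w_n$-neighbourhood of $\Gamma_n^\pm$. The set $\Gamma_n^\pm$ avoids the interiors of the cubes of $\mathcal Q_{n+1}$, so
\begin{equation}\label{eq:far}
\dist(E_n^\pm,Q)\ge b_{n+1}\quad\text{for all }Q\in\mathcal Q_{n+2}.
\end{equation}
Hence $\dist(E_n^\pm,K)\ge b_{n+1}$, and tubes whose generations differ by at least $2$ are disjoint.

Furthermore, $E_n^+\cap E_k^-=\emptyset$ for all $n,k$. For $k=n$ this follows from the first part of (P). If $|k-n|=1$, the second part shows that a common point would be close to both poles of one cube, which is impossible.

\subsection{The field}
Let $\rho\in C_c^\infty(\R^N)$ be a radial probability density that is positive exactly on $B_1(0)$. Let $[\gamma]$ be the vector measure of integration along $\gamma$, so that $\Div[\gamma]=\delta_{\gamma(0)}-\delta_{\gamma(1)}$. Set
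\[
\nu_n^\pm=m_n\sum_{Q\in\mathcal Q_n}\delta_{P^\pm_Q},\qquad J_n^\pm=m_{n+1}\sum_{Q'\in\mathcal Q_{n+1}}[\gamma^\pm_{Q'}],\qquad Y_n(x)=\int_{w_{n+1}}^{w_n}\frac xs\,\rho_s(x)\,ds .
\]
Then $\Div J_n^\pm=\nu^\pm_{n+1}-\nu^\pm_n$ and $\Div Y_n=\rho_{w_{n+1}}-\rho_{w_n}$. The smooth fields
\[
F_n^\pm=\rho_{w_n}*J_n^\pm+Y_n*\nu_{n+1}^\pm
\]
vanish outside $E_n^\pm$, and satisfy
\[
\Div F_n^\pm=\rho_{w_{n+1}}*\nu^\pm_{n+1}-\rho_{w_n}*\nu^\pm_n,\qquad\|F_n^\pm\|_{L^1}\le Cs_n .
\]
We also have $\Leb N(E_n^\pm)\le Cs_n^{1-N}w_n^{N-1}$. If $\inf_nw_{n+1}/w_n>0$, then
\begin{equation}\label{eq:Fn}
|F_n^\pm|\le Cs_n^Nw_n^{1-N},\qquad|\nabla F_n^\pm|\le Cs_n^Nw_n^{-N}.
\end{equation}

Let $\Omega$ be the open cube of half-side $\ell_{n_0}-b_{n_0}$ concentric with the initial cube. It contains $K$ and misses the supports of $\rho_{w_{n_0}}*\nu^\pm_{n_0}$. Since $\rho_{w_n}*\nu_n^\pm\rightharpoonup\Leb N\res K$, the fields $F^\pm=\sum_nF_n^\pm$ satisfy $\Div F^\pm=\Leb N\res K$ in $\Omega$. Set
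\[
\A=F^+-F^-,\qquad E=\Omega\cap\bigcup_nE_n^+ .
\]
In $\Omega$ we have $\Div\A=0$ and $\chi_E\A=F^+$. Therefore
\begin{equation}\label{eq:trace}
(\A,D\chi_E)_\lambda=\Leb N\res K\quad\text{for every }\lambda .
\end{equation}
It remains to choose the widths $w_n$.

\subsection{Fields in $L^p$}
\begin{proof}[Proof of Theorem \ref{t:ex} in case (i)]
We take $S=K$. If $p=1$, choose $w_n$ so small that $\Leb N(E_n^+)\le2^{-n}b_{n+1}^N\omega(b_{n+1})$. By \eqref{eq:far}, for every $x\in K$,
\[
\Leb N(E\cap B_r(x))\le r^N\omega(r)\sum_{b_{n+1}<r}2^{-n}=o(r^N\omega(r)).
\]

Now let $p>1$. Put $\tau=\omega^{1/q}$ and define
\begin{gather*}
d_n=\inf\{r>0:r^{N-1}\tau(r)\ge s_n^N\},\qquad\tau_n=s_n^Nd_n^{1-N},\\
w_n^{N-1}=\tau_n^qd_n^{N-1}=s_n^N\tau_n^{q-1}.
\end{gather*}
Since $\tau$ is nondecreasing and at most $1$, we have
\[
\tau_n\le1,\qquad\tau_n\le\tau(r)\ \text{ for }r>d_n,\qquad2^{-N/(N-1)}d_n\le d_{n+1}\le d_n .
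\]
It follows that $w_n\le d_n$, that $w_n\le s_n^{N/(N-1)}$, and that
\begin{equation}\label{eq:ratio}
2^{-Nq}\le(w_{n+1}/w_n)^{N-1}\le2^{-N}.
\end{equation}
In particular, \eqref{eq:w} and \eqref{eq:Fn} hold if $n_0$ is large.

If $s_k<d_n\le2s_k$, then $s_n^N>s_k^{N-1}\tau(s_k)$. So the sum of $(d_n/s_n)^{N-1}$ over all such $n$ is at most $C(s_k/\tau(s_k))^{(N-1)/N}$. Since $I_q(\omega)<+\infty$, we conclude that
\begin{equation}\label{eq:sum}
\sum_n(d_n/s_n)^{N-1}<+\infty .
\end{equation}

If $p=\infty$, then $q=1$ and \eqref{eq:Fn} gives $|F_n^\pm|\le C$. If $p<\infty$, we use $(p-1)(q-1)=1$ to get
\[
\|F_n^\pm\|_{L^p}^p\le C\tau_n^{-p(q-1)}\,s_n\tau_n^{q-1}=C\frac{s_n}{\tau_n}=C\Big(\frac{d_n}{s_n}\Big)^{N-1}.
\]
Each point lies in tubes of at most two generations, so $\A\in L^p$ in both cases.

Let $M\ge2$ be an integer. The $(M+1)d_n$-neighbourhood of $\Gamma_n^+$ has measure at most $C_M(d_n/s_n)^{N-1}$. By \eqref{eq:sum} and the Borel--Cantelli lemma, for a.e.\ $x\in K$ and every $M$ we have $\dist(x,E_n^+)\ge Md_n$ for all large $n$.

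Fix such an $x$. By \eqref{eq:far}, for small $r$ the ball $B_r(x)$ meets $E_n^+$ only if $d_n\le r/M$. For these $n$ we have $w_n\le r$ and $w_n^{N-1}\le\omega(r)d_n^{N-1}$. Counting the cubes of $\mathcal Q_n$ near $B_r(x)$, we get
\[
\Leb N(E_n^+\cap B_r(x))\le\begin{cases}Cr\,w_n^{N-1}&\text{if }s_n\ge r,\\ Cr^Ns_n^{1-N}w_n^{N-1}&\text{if }s_n<r.\end{cases}
\]
By \eqref{eq:ratio}, the terms of the first kind decrease geometrically. Hence
\[
\Leb N(E\cap B_r(x))\le Cr^N\omega(r)\Big(M^{1-N}+\sum_{s_n<r}(d_n/s_n)^{N-1}\Big).
\]
Letting $r\to0$ and then $M\to\infty$, we obtain $x\notin\partial^\omega E$.
\end{proof}

\subsection{H\"older continuous fields}
In this case we squeeze each tube between two vortices.

\begin{proof}[Proof of Theorem \ref{t:ex} in case (ii)]
It is enough to treat $N=2$, with $S=K$. For $N>2$ one takes the product of all sets with $(-1,1)^{N-2}$, and extends the field with zero components.

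Let $w_n=s_n^{2/(1+\alpha)}$. Then \eqref{eq:w} holds for large $n_0$, and $w_{n-1}\le4w_n$. By \eqref{eq:Fn}, $|F_n^\pm|\le Cw_n^\alpha$ and $|\nabla F_n^\pm|\le Cw_n^{\alpha-1}$. So the fields $F_n^\pm$ are bounded in $C^{0,\alpha}$. At each point only boundedly many of them are nonzero, and hence $\A\in C^{0,\alpha}$.

\emph{Step 1: a neighbourhood of each edge.}
The vertices divide the sets $\Gamma_n^\pm$ into horizontal and vertical edges. Let $e\subset\Gamma_Q^+$, $Q\in\mathcal Q_n$, be one of them. It carries a constant flux $\Phi_e\in[m_{n+1},m_n]$ of $J_n^+$. Choose orthonormal coordinates $(\xi,\zeta)$ in which $e=[0,L]\times\{0\}$ and the flux runs in the direction of increasing $\xi$. Put $\nabla^\perp=(\partial_\zeta,-\partial_\xi)$ and
\[
\delta(\xi)=\Big(\frac1\xi+\frac1{L-\xi}+\frac1{b_n}\Big)^{-1},\qquad
D_e=\Big\{0<\xi<L,\ \delta(\xi)>20w_n,\ |\zeta|<\frac{\delta(\xi)}{10}\Big\}.
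\]
Note that $|\delta'|\le1$ and $|\delta''|\le4/\delta$.

Adjacent edges are perpendicular or collinear. Together with (P), this shows that $(\xi,0)$ is at distance at least $\delta(\xi)$ from $\partial Q$ and from every other edge, of any generation and sign. So a point of $D_e$ lies in $Q$, is nearer to $e$ than to any other edge, and is at distance more than $18w_n$ from the other edges. In particular the sets $D_e$ are pairwise disjoint. By \eqref{eq:far} and $w_{n-1}\le4w_n$, only the edge $e$ contributes to $\A$ and to $E$ in $D_e$. Thus, in $D_e\cap\Omega$,
\[
\A=\nabla^\perp h_0,\qquad h_0=\Phi_e\Psi(\zeta/w_n),\qquad E=\{|\zeta|<w_n\}=\{|h_0|<\Phi_e/2\}.
\]
Here $\Psi$ is the odd primitive of the one-dimensional marginal of $\rho$.

\emph{Step 2: the vortices.}
Take $\vartheta\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,40]$ and to $1$ on $[80,+\infty)$. Take an odd $\beta\in C_c^\infty((-\frac1{10},\frac1{10}))$ with $\beta\ge0$ on $[0,+\infty)$ and $\beta(t)=t$ for $|t|\le\frac1{80}$. Set
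\[
V_e=\vartheta(\delta/w_n)\,\delta^{1+\alpha}\beta(\zeta/\delta)\in C_c^\infty(D_e).
\]
Then $|\nabla V_e|\le C\delta^\alpha$ and $|\nabla^2V_e|\le C\delta^{\alpha-1}$. As $\delta$ is $1$-Lipschitz, the fields $\nabla^\perp V_e$ are bounded in $C^{0,\alpha}$. Their supports are disjoint, so $\A'=\A+\sum_e\nabla^\perp V_e$ is divergence-free and of class $C^{0,\alpha}$.

Let $h_e=h_0+V_e$, and note that $|h_e|\ge|h_0|$. Let $E'$ coincide with $\{|h_e|<\Phi_e/2\}$ in each $D_e\cap\Omega$, and with $E$ elsewhere. Then $E'\subset E$. The set $E'$ is open, because the supports of the $V_e$ accumulate only at $K$.

If $T_e$ is the truncation at the levels $\pm\Phi_e/2$, then $\chi_{E'}\A'=\nabla^\perp T_e(h_e)$ a.e.\ in $D_e\cap\Omega$. The function $T_e(h_e)-h_0$ is Lipschitz with compact support in $D_e$. Hence $\chi_{E'}\A'-\chi_E\A$ is an $L^1$-convergent sum of divergence-free fields, and \eqref{eq:trace} holds for $\A'$ and $E'$.

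\emph{Step 3: the density of $E'$.}
Where $\delta\ge80w_n$ and $|\zeta|<w_n$, we have $|h_e|\ge\delta^\alpha|\zeta|$. So there $E'$ has width at most $\Phi_e\delta^{-\alpha}$. The rest of the tube around $e$ lies within distance $Cw_n$ of the endpoints of $e$. Since $4/(1+\alpha)\ge3-\alpha$, the part of $E'$ in this tube has area at most
\[
\Phi_e\int_0^L\delta^{-\alpha}\,d\xi+Cw_n^2\le Cn^2s_n^{3-\alpha}.
\]
Let $x\in K$. By \eqref{eq:far}, $B_r(x)$ meets $E_n^+$ only if $b_{n+1}<r$. In that case it meets at most $Cr^2/b_{n+1}^2$ tubes of generation $n$. Therefore
\[
\Leb2(E'\cap B_r(x))\le Cr^2\sum_{b_{n+1}<r}n^6s_n^{1-\alpha}=o(r^{2+\gamma}),
\]
because $\gamma<1-\alpha$. Thus $K\cap\partial^\omega E'=\emptyset$, and $\A'$, $E'$ have the required properties.
\end{proof}

\section{The one-dimensional case}\label{s:1d}

If $N=1$, then $\DM_\loc(\Omega)=BV_\loc(\Omega)$, and the measure theoretic boundary is always enough.

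\begin{proposition}
Let $N=1$. Then \eqref{eq:GGi}, \eqref{eq:GGe} and \eqref{eq:IBP} hold with $\Sigma=\partial^*E$ for every $\A\in\DM_\loc(\Omega)$, under the corresponding hypotheses on $u$ and $E$.
\end{proposition}

\begin{proof}
The field $F=u^{\lambda_1}\A$ belongs to $BV_\loc(\Omega)$. Apply case (ii) of Theorem \ref{t:conc} to the field $F$ and the constant function $1$, and conclude as in Theorem \ref{t:IBP}.
\end{proof}

\end{document}
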